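# A short proof of the anomalous scaling limit for one-dimensional Mott variable-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Croydon, Fukushima and Junk that identifies the sub-diffusive scaling limit of the one-dimensional Mott random walk, with energy marks and a weak bias. In terms of nearest-neighbor increments, the Dirichlet form of the walk is almost diagonal. Two applications of the Cauchy–Schwarz inequality then show that its Green function is close to that of an explicit nearest-neighbor network, and Kac's moment formula identifies the limit. Neither resistance forms nor convergence of metric measure spaces is needed.

## 1. Introduction

### 1.1. Definition of the model

The Mott random walk describes an electron hopping between randomly placed impurities in a solid. On the line, if the impurities are sparse, the widest gaps between them make the walk sub-diffusive. Croydon, Fukushima and Junk [6] found its scaling limit in this regime. The purpose of this article is to prove their theorem by elementary means.

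Let $(\xi_k)_{k\in\mathbb Z}$ be i.i.d. exponential variables of rate $\rho$, and define sites by $\omega_0=0$ and $\omega_{k+1}-\omega_k=\xi_k$. Thus $\omega$ is the Palm version of a Poisson process. Independently, let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d. real energy marks. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over this environment. Fix a symmetric measurable function $U:\mathbb R^2\to[0,1]$ and put $U_{ij}=U(\eta_i,\eta_j)$. For $\beta\ge0$ and $\lambda\in[0,1)$, set
$$
c^{\beta,\lambda}(\omega_i,\omega_j)=e^{-|\omega_i-\omega_j|-\beta U_{ij}+\lambda(\omega_i+\omega_j)},\qquad
c^{\beta,\lambda}(\omega_i)=\sum_{j\in\mathbb Z}c^{\beta,\lambda}(\omega_i,\omega_j).
$$
The Mott walk $X$ starts at $0$ and jumps from $\omega_i$ to $\omega_j$ at rate $c^{\beta,\lambda}(\omega_i,\omega_j)/c^{\beta,\lambda}(\omega_i)$. Its annealed law is denoted by $\mathbb P^{\beta,\lambda}$. We write $I_t$ for the label of the occupied site, so that $X_t=\omega_{I_t}$.

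### 1.2. Diffusive and sub-diffusive regimes

Caputo and Faggionato [4] showed that, under diffusive scaling, the unbiased walk has a non-degenerate Brownian limit if $\rho>1$ and a trivial limit if $\rho\le1$. For $\rho<1$, the correct time scale $n^{1+1/\rho}$ and the limit were obtained in [6]. A regime of more severe blocking is studied in [7].

For nearest-neighbor walks with i.i.d. heavy-tailed resistances, the same type of limit goes back to Kawazu and Kesten [12]; see [8] for aging in that setting. Such walks are exact transformations of Brownian motion, as in the work of Stone [14]. The Mott walk can jump between any two sites, and this is the main difficulty: the long edges survive in the limit through the constant $C_\beta$ below.

### 1.3. The main result

We equip $D([0,\infty),\mathbb R)$ with the Skorohod $J_1$-topology, and set $Z^n_t=n^{-1}I_{n^{1+1/\rho}t}$.

**Theorem 1.1** ([6, Theorem 1.1]). *Let $\rho\in(0,1)$ and $\beta,\lambda\ge0$. The process $Z=Z^{\beta,\lambda}$ constructed below is defined for all times and is continuous. Under $\mathbb P^{\beta,\lambda/n}$, as $n\to\infty$,*
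$$
Z^n\xrightarrow{\ d\ }Z\qquad\text{and}\qquad\big(n^{-1}X_{n^{1+1/\rho}t}\big)_{t\ge0}\xrightarrow{\ d\ }\rho^{-1}Z
$$
*in $D([0,\infty),\mathbb R)$.*

The construction involves two constants, $\bar c=\mathbf E[c^{\beta,0}(\omega_0)]$ and $C_\beta=\mathbf E[\chi^\rho]$, where
$$
\chi=\Big(\sum_{i\le0<j}e^{-(\omega_0-\omega_i)-(\omega_j-\omega_1)-\beta U_{ij}}\Big)^{-1}\in(0,e^\beta].
$$
Let $S^0$ be a two-sided driftless subordinator with Lévy measure $C_\beta\rho x^{-\rho-1}\mathbf 1_{\{x>0\}}dx$. Define
$$
\sigma(du)=e^{-2\lambda u/\rho}\,dS^0(u),\qquad m(du)=\bar c\,e^{2\lambda u/\rho}\,du .
$$
Let $S$ be the right-continuous function with $S(0)=0$ and $dS=\sigma$, and let $S^{-1}$ be its right-continuous inverse. Let $B$ be an independent standard Brownian motion. Its local time $L$ is normalised so that $\int_0^vf(B_s)\,ds=2\int f(x)L_v(x)\,dx$. Then
$$
A_v=\int_{\mathbb R}L_v(S(u))\,m(du),\qquad H_t=\inf\{v:A_v>t\},\qquad Z_t=S^{-1}(B_{H_t}).
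$$

**Remark 1.2.** This is the construction of [6], whose measure $\mu^{\beta,\lambda}$ is the image of $m$ under $S$. Two normalisations need comment.

(a) The statement in the arXiv version of [6] omits the factor $\rho^{-1}$. There, as here, $u$ is a rescaled label, and the site with label $un$ lies near $un/\rho$. The factor is therefore needed. It does appear in the treatment of the diffusive case in the appendix of [6].

(b) The normalisation of $L$ is not specified in [6]. If one takes $L$ to be the occupation density, then $Z_t$ should be read as $Z_{2t}$ in the theorem.

### 1.4. Comment on the method

The proof in [6] bounds the effective resistance from above and below by two different modifications of the network around its large gaps. These bounds hold on events where the large gaps are well separated and the long edges are negligible. They are upgraded to convergence of metric measure spaces, and the theorem of [5] on resistance forms is applied. A separate argument excludes explosion.

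We use a single estimate instead. Say that an edge $\{i,j\}$ *crosses the cut* $k$ if $i\le k<j$, and let $C_{kl}$ be the total conductance of the edges that cross both $k$ and $l$. Then $(C_{kl})$ is the matrix of the Dirichlet form in terms of nearest-neighbor increments. Its diagonal describes a nearest-neighbor network with resistances $r_k=1/C_{kk}$, which are heavy-tailed. But an edge that crosses two cuts pays for both gaps, so $r_kC_{kl}r_l$ is not heavy-tailed when $k\ne l$. Over $n$ sites, the off-diagonal terms thus contribute order $n$, while the diagonal ones contribute order $n^{1/\rho}$.

Proposition 2.1 turns this observation into an explicit approximate solution of every Poisson equation on an interval. A constant source gives tightness and non-explosion. A point source gives the Green function, which determines the limit.

Several ingredients are borrowed. The factor $\chi$, and with it the quantity $r_k$, comes from [6], as does the use of the ergodic theorem for the invariant measure. Summing reciprocal cut conductances goes back to Nash-Williams [13], and the Mott walk is compared with nearest-neighbor networks in [4]. Our energy argument is of the kind commonly used to bound correctors in homogenisation. The stable limit in Section 3 is an instance of a familiar principle for dependent sequences whose large values do not cluster [9]. Killed Green functions and exit time estimates also underlie the general theorems of [2, 5]. For Kac's formula, see [10]. Only textbook results are used without proof.

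### 1.5. Outline and notational conventions

Section 2 compares the walk with the nearest-neighbor network. Section 3 finds the limits of the resistances and masses of that network, and Section 4 proves Theorem 1.1.

Throughout, $\rho,\beta,\lambda$ are as in the theorem, and $K$ and $n\ge2\lambda$ are positive integers. We abbreviate $c_{ij}=c^{\beta,\lambda/n}(\omega_i,\omega_j)$ and $c_i=\sum_jc_{ij}$, so that $I$ has generator $\mathcal Lf(i)=c_i^{-1}\sum_jc_{ij}(f(j)-f(i))$. We write $\nabla_kf=f(k+1)-f(k)$. For a measure $\mu$, the mass of the open interval $(a,b)$ is written $\mu(a,b)$.

Two facts about the gaps will be used repeatedly. By the strong law of large numbers,
$$
n^{-1}\max_{|i|\le Kn}|\omega_i-i/\rho|\to0\qquad\mathbf P\text{-a.s.}\tag{1.1}
$$
Also, $e^{\xi_k}$ has density $\rho x^{-\rho-1}$ on $(1,\infty)$. Hence, if $W\ge0$ is independent of $\xi_k$, then
$$
\mathbf E\big[1-\exp(-We^{\xi_k})\big]=\mathbf E[W^\rho\Psi(W)]\le\Psi(0)\,\mathbf E[W^\rho],\tag{1.2}
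$$
where $\Psi(w)=\int_w^\infty(1-e^{-y})\rho y^{-\rho-1}dy$ and $\Psi(0)<\infty$. Since $x\mapsto1-e^{-x}$ is subadditive on $[0,\infty)$, the bound can be applied term by term to sums.

## 2. Comparison with a nearest-neighbor network

For $i\le k<j$, we can factor out the contribution of the $k$th gap:
$$
c_{ij}=e^{-\xi_k+\lambda(\omega_k+\omega_{k+1})/n}\,w_k(i,j),\tag{2.1}
$$
where
$$
w_k(i,j)=e^{-(1+\lambda/n)(\omega_k-\omega_i)-(1-\lambda/n)(\omega_j-\omega_{k+1})-\beta U_{ij}}.
$$
The weights $w_k(i,j)$ do not involve $\xi_k$. Since $\lambda/n\le1/2$, they satisfy
$$
w_k(k,k+1)\ge e^{-\beta},\qquad w_k(i,j)\le\prod_{p\in[i,j)\setminus\{k\}}e^{-\xi_p/2}.\tag{2.2}
$$
In particular, the sums
$$
C_{kl}=\sum_{i\le k\wedge l,\ j>k\vee l}c_{ij}
$$
are almost surely finite. Define
$$
r_k=\frac1{C_{kk}},\qquad\gamma_k=c_{k,k+1},\qquad\varepsilon_k=\sum_{l\ne k}C_{kl}r_l,
$$
and
$$
\Delta_N=\Big(\sum_{k=-N}^{N-1}\frac1{\gamma_k}\Big)^{1/2}\Big(\sum_{k=-N}^{N-1}\frac{\varepsilon_k^2}{\gamma_k}\Big)^{1/2}.
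$$

### 2.1. The Poisson equation

In the next statement, $F$ is the potential that Ohm's law assigns to a current $J$ in the nearest-neighbor network. The function $f$ is the potential in the full network with the same sources and boundary values.

**Proposition 2.1.** *Let $(J_k)_{-N\le k<N}$ be real numbers. Let $F:\mathbb Z\to\mathbb R$ satisfy $\nabla_kF=r_kJ_k$ for $-N\le k<N$, and $\nabla_kF=0$ otherwise. Let $f$ be the solution of*
$$
c_i\mathcal Lf(i)=J_i-J_{i-1}\quad(|i|<N),\qquad f(i)=F(i)\quad(|i|\ge N).
$$
*Then $\|f-F\|_\infty\le\Delta_N\|J\|_\infty$.*

*Proof.* The solution exists and is unique because the walk leaves $(-N,N)$ almost surely. Below, $k$ and $l$ range over $[-N,N)$. For functions $g,h$ whose increments vanish outside this range, expanding each difference into increments gives
$$
\mathcal E(g,h):=\sum_{i<j}c_{ij}(g(j)-g(i))(h(j)-h(i))=\sum_{k,l}C_{kl}\,\nabla_lg\,\nabla_kh .
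$$
Put $\phi=f-F$, which vanishes outside $(-N,N)$. By the symmetry of $c_{ij}$ and summation by parts,
$$
\mathcal E(f,\phi)=-\sum_{|i|<N}\phi(i)\,c_i\mathcal Lf(i)=\sum_kJ_k\nabla_k\phi .
$$
On the other hand, since $C_{kk}r_k=1$,
$$
\mathcal E(F,\phi)=\sum_kJ_k\nabla_k\phi+\sum_k\nabla_k\phi\sum_{l\ne k}C_{kl}r_lJ_l .
$$
Let $Q=\sum_k\gamma_k(\nabla_k\phi)^2$ be the nearest-neighbor part of $\mathcal E(\phi,\phi)$. Subtracting the last two displays and applying Cauchy–Schwarz, we get
$$
Q\le\mathcal E(\phi,\phi)\le\|J\|_\infty\sum_k\varepsilon_k|\nabla_k\phi|\le\|J\|_\infty\Big(\sum_k\frac{\varepsilon_k^2}{\gamma_k}\Big)^{1/2}Q^{1/2}.
$$
By Cauchy–Schwarz again,
$$
\|\phi\|_\infty\le\sum_k|\nabla_k\phi|\le\Big(\sum_k\frac1{\gamma_k}\Big)^{1/2}Q^{1/2}\le\Delta_N\|J\|_\infty.\qquad\square
$$

### 2.2. Size of the error

**Lemma 2.2.** *For each $K$, we have $\delta_n(K):=n^{-1/\rho}\Delta_{Kn}\to0$ in $\mathbf P$-probability.*

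*Proof.* Let $k$ range over $[-Kn,Kn)$. By (2.1) and (2.2), $1/\gamma_k\le\Lambda e^{\xi_k}$, where $\Lambda=\sup_ne^{\beta+2\lambda|\omega_{-Kn}|/n}$ is almost surely finite by (1.1). Therefore
$$
\delta_n(K)^2\le\Lambda^2\,n^{1-1/\rho}\,V_nV_n',\qquad V_n=n^{-1/\rho}\sum_ke^{\xi_k},\qquad V_n'=n^{-1}\sum_ke^{\xi_k}\varepsilon_k^2 .
$$
As $\rho<1$, it suffices to show that $(V_n)$ and $(V_n')$ are tight. For the first sequence, (1.2) gives $\mathbf E[1-e^{-V_n/M}]\le2K\Psi(0)M^{-\rho}$ for every $M>0$, which implies tightness.

For the second, we use $r_l\le1/\gamma_l$, and then (2.1) and (2.2) at the cut $l$:
$$
\varepsilon_k\le\sum_{i\le k<j}\ \sum_{l\in[i,j)\setminus\{k\}}\frac{c_{ij}}{\gamma_l}
\le e^{\beta}e^{-\xi_k/2}\sum_{i\le k<j}\ \sum_{l\in[i,j)\setminus\{k\}}\ \prod_{p\in[i,j)\setminus\{k,l\}}e^{-\xi_p/2}.
$$
There are $d(d-1)$ triples $(i,j,l)$ with $j-i=d$. For each of them, the product has $L^2(\mathbf P)$-norm $\theta^{d-2}$, where $\theta=\mathbf E[e^{-\xi_0}]^{1/2}<1$. Thus
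$$
\|e^{\xi_k/2}\varepsilon_k\|_{L^2(\mathbf P)}\le e^\beta\sum_{d\ge2}d(d-1)\theta^{d-2}<\infty
$$
uniformly in $k$ and $n$, and so $\sup_n\mathbf E[V_n']<\infty$. $\square$

## 3. Convergence of the resistances and the invariant measure

We place the resistances at the midpoints between labels, and the masses at the labels:
$$
\sigma_n=n^{-1/\rho}\sum_kr_k\,\delta_{(k+1/2)/n},\qquad m_n=n^{-1}\sum_ic_i\,\delta_{i/n}.
$$

**Proposition 3.1.** *In the vague topology, $m_n\to m$ in probability and $\sigma_n\to\sigma$ in distribution.*

*Proof.* Random measures converge in distribution in the vague topology if their integrals against each continuous, compactly supported $h\ge0$ do so [11, Theorem 16.16]. Fix such an $h$.

*The invariant measure.* Put $\kappa_i^n=e^{-2\lambda\omega_i/n}c_i$ and $\kappa_i=c^{\beta,0}(\omega_i)$. These sequences are jointly stationary in $i$. Both $\kappa^n_0$ and $\kappa_0$ are dominated term by term by the integrable series $\sum_je^{-|\omega_j|/2}$, so $\mathbf E|\kappa_i^n-\kappa_i|=\mathbf E|\kappa_0^n-\kappa_0|\to0$. Together with (1.1), this shows that
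$$
\int h\,dm_n-n^{-1}\sum_ih(i/n)\,e^{2\lambda i/(\rho n)}\kappa_i\to0
$$
in probability. The subtracted term tends to $\int h\,dm$ by Birkhoff's theorem, since $(\kappa_i)$ is a factor of the i.i.d. sequence $(\xi_i,\eta_i)$.

*The resistances.* By (2.1),
$$
r_k=e^{-\lambda(\omega_k+\omega_{k+1})/n}\,e^{\xi_k}\chi_k,\qquad\chi_k=\Big(\sum_{i\le k<j}w_k(i,j)\Big)^{-1}.
$$
Put $\tilde h(u)=h(u)e^{-2\lambda u/\rho}$ and $h_k=n^{-1/\rho}\tilde h((k+1/2)/n)$. Only $O(n)$ of the $h_k$ are non-zero, and $h_k^\rho=O(1/n)$ uniformly in $k$. By (1.1), almost surely $\int h\,d\sigma_n=(1+o(1))\sum_kh_ke^{\xi_k}\chi_k$. It is therefore enough to prove
$$
\mathbf E\exp\Big(-\sum_kh_ke^{\xi_k}\chi_k\Big)\to\exp\Big(-C_\beta\Psi(0)\int\tilde h(u)^\rho\,du\Big).\tag{3.1}
$$
Indeed, the right-hand side is the expectation of $\exp(-\int h\,d\sigma)$, and applying (3.1) to multiples of $h$ gives convergence of Laplace transforms.

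Let $\ell=\lfloor\sqrt n\rfloor$. Define $\hat\chi_k$ like $\chi_k$, but with the sum restricted to $i\ge k-\ell$ and $j\le k+1+\ell$. The pair $(\chi_k,\hat\chi_k)$ is independent of $\xi_k$, and its law does not depend on $k$. By (2.2) and dominated convergence, $\chi_0$ and $\hat\chi_0$ are bounded by $e^\beta$ and converge almost surely to $\chi$ as $n\to\infty$.

Now use (1.2) and the inequality $|e^{-x}-e^{-y}|\le1-e^{-|x-y|}$, valid for $x,y\ge0$. They show that replacing every $\chi_k$ by $\hat\chi_k$ changes the left-hand side of (3.1) by at most
$$
\Psi(0)\,\mathbf E\big[|\chi_0-\hat\chi_0|^\rho\big]\sum_kh_k^\rho\to0 .
$$

It remains to find the limit of $\mathbf E\prod_k(1-Y_k)$, where $Y_k=1-\exp(-h_ke^{\xi_k}\hat\chi_k)$. These variables have three properties.

1. By (1.2), $\mathbf EY_k=h_k^\rho\,(C_\beta\Psi(0)+o(1))$, uniformly in $k$.
2. $\mathbf E[Y_jY_k]=O(n^{-2})$ uniformly in $j\ne k$. This is because the upper bounds $1-\exp(-e^\beta h_ke^{\xi_k})$ for the $Y_k$ are independent and have mean $O(1/n)$.
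3. $Y_k$ is independent of $(Y_j)_{j\le k-d}$, where $d=2\ell+2$.

Set $\Pi_k=\prod_{j\le k}(1-Y_j)$, and note that $0\le\Pi_{k-d}-\Pi_{k-1}\le\sum_{k-d<j<k}Y_j$. The three properties give
$$
\mathbf E[Y_k\Pi_{k-1}]=\mathbf EY_k\,\mathbf E\Pi_{k-d}+O(dn^{-2})=\mathbf EY_k\,\mathbf E\Pi_{k-1}+O(dn^{-2}).
$$
Hence $\mathbf E\Pi_k=(1-\mathbf EY_k)\,\mathbf E\Pi_{k-1}+O(n^{-3/2})$. Iterating over $O(n)$ indices yields
$$
\mathbf E\prod_k(1-Y_k)=\prod_k(1-\mathbf EY_k)+O(n^{-1/2}).
$$
By the first property, this tends to the right-hand side of (3.1). $\square$

## 4. Proof of Theorem 1.1

The limits in Lemma 2.2 and Proposition 3.1 hold jointly, since all but one are deterministic. By Skorohod's representation theorem, we may couple $\sigma$ with one copy of the environment for each $n$ so that, almost surely,
$$
\sigma_n\to\sigma\ \text{ and }\ m_n\to m\ \text{ vaguely},\qquad\delta_n(K)\to0\ \text{ for every }K.\tag{4.1}
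$$
(First couple the displayed quantities, and then sample each environment conditionally on them.) Almost surely, $\sigma$ charges every open interval, has no atom at an integer, and satisfies
$$
\sup_{k\in\mathbb N}\,m(0,k)\,\sigma(k,k+1)=\sup_{k\in\mathbb N}\,\sigma(-k-1,-k)\,m(-k,0)=\infty.\tag{4.2}
$$
Indeed, each product in (4.2) is at least $\bar ce^{-4\lambda/\rho}$ times the increment of $S^0$ over the unit interval concerned. These increments are i.i.d. with unbounded support.

We fix a realisation with all these properties. From now on, $P$ and $E$ refer only to the randomness of the walks and of $B$. We write $P_x$ and $E_x$ when $Z^n$ starts from $x\in n^{-1}\mathbb Z$.

Let $\zeta_K^n$ be the exit time of $Z^n$ from $(-K,K)$. Let $T_K$ be the exit time of $B$ from $(S(-K),S(K))$, and put $\zeta_K=A_{T_K}$. The function $A$ is finite and continuous on $[0,T_K]$, so $Z_t$ is well defined for $t<\zeta_K$. We state three lemmas, deduce the theorem, and then prove the lemmas.

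**Lemma 4.1.** *The sequence $(Z^n)$ is tight in $D([0,\infty),\mathbb R)$, and for every $T>0$,*
$$
\lim_{K\to\infty}\limsup_{n\to\infty}P(\zeta^n_K\le T)=0.\tag{4.3}
$$

Let $g_1,\dots,g_p$ be non-negative, bounded, continuous functions on $\mathbb R$. For $s\in[0,\infty)^p$, write $t_q=s_1+\dots+s_q$. Define a measure on $[0,\infty)^p$ by
$$
\nu_K^n(ds)=E\Big[\prod_{q=1}^pg_q(Z^n_{t_q});\ t_p<\zeta^n_K\Big]\,ds,
$$
and define $\nu_K$ in the same way from $Z$ and $\zeta_K$.

**Lemma 4.2.** *These measures are finite, and $\nu^n_K\to\nu_K$ weakly as $n\to\infty$.*

**Lemma 4.3.** *Almost surely, $\zeta_K\uparrow\infty$ and $Z$ is continuous.*

*Proof of Theorem 1.1.* Let $Z'$ be a subsequential limit in law of $(Z^n)$. For a continuous, compactly supported function $\psi$ on $[0,\infty)^p$, the functional
$$
\Xi(z)=\int\psi(s)\prod_{q=1}^pg_q(z_{t_q})\,ds
$$
is bounded and continuous on $D([0,\infty),\mathbb R)$. Choose $T$ such that $t_p\le T$ on the support of $\psi$. Then $E\,\Xi(Z^n)$ differs from $\int\psi\,d\nu^n_K$ by at most a constant times $P(\zeta_K^n\le T)$, and likewise for $Z$. Letting $n\to\infty$ and then $K\to\infty$, the three lemmas give $E\,\Xi(Z')=E\,\Xi(Z)$.

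It follows that $E\prod_qg_q(Z'_{t_q})=E\prod_qg_q(Z_{t_q})$ for almost every $s$, and hence for every $s$ by right-continuity. Thus $Z'$ has the law of $Z$. By tightness, $Z^n\to Z$ in law for the fixed realisation. Averaging over realisations gives the annealed convergence.

In particular, $\sup_{t\le T}|Z^n_t|$ is tight under the annealed laws. So (1.1) implies that $\sup_{t\le T}|n^{-1}X_{n^{1+1/\rho}t}-\rho^{-1}Z^n_t|\to0$ in probability, which gives the statement for $X$. $\square$

*Proof of Lemma 4.1.* Let $-K\le a<a'<x<b'<b\le K$ with $x\in n^{-1}\mathbb Z$, and let $\tau$ be the exit time of $Z^n$ from $(a,b)$. We claim that
$$
P_x(\tau\le t)\le\frac{t+2\delta_n(K)\,m_n(-K,K)}{\min\{\sigma_n(a,a')\,m_n(a',x),\ m_n(x,b')\,\sigma_n(b',b)\}}.\tag{4.4}
$$
To see this, apply Proposition 2.1 with $N=Kn$, $F(nx)=0$ and
$$
J_k=\sum_{nx<i\le k}c_i\quad(k\ge nx),\qquad J_k=-\sum_{k<i\le nx}c_i\quad(k<nx).
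$$
Then $\mathcal Lf=1$ on $(-N,N)$, and $\|J\|_\infty\le n\,m_n(-K,K)$. Optional stopping gives $E_xf(nZ^n_{\tau\wedge t})-f(nx)\le n^{1+1/\rho}t$. Replacing $f$ by $F$, we find that $n^{-1-1/\rho}E_xF(nZ^n_{\tau\wedge t})$ is at most the numerator of (4.4).

The function $F$ is non-negative. If $j\ge nb$, then $F(j)$ is a sum of terms $c_ir_k$ that includes every pair with $i/n\in(x,b')$ and $(k+1/2)/n\in(b',b)$. The mirror statement holds if $j\le na$. So outside $(na,nb)$, the function $n^{-1-1/\rho}F$ is at least the denominator of (4.4). The claim follows from Markov's inequality.

First take $x=0$, $a=-K$ and $b=K$. By (4.1), for integers $0<k,k'<K$,
$$
\limsup_{n\to\infty}P(\zeta^n_K\le T)\le\frac T{\min\{\sigma(-K,-k')\,m(-k',0),\ m(0,k)\,\sigma(k,K)\}}.
$$
Now (4.3) follows from (4.2).

For tightness we use Aldous's criterion [1]. Given (4.3), it suffices to show that $Z^n_{\tau_n+t_n}-Z^n_{\tau_n}\to0$ in probability for all stopping times $\tau_n\le T$ and all constants $t_n\downarrow0$. Fix $\alpha\in(0,1)$. By the strong Markov property,
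$$
P\big(|Z^n_{\tau_n+t_n}-Z^n_{\tau_n}|\ge\alpha\big)\le P(\zeta^n_K\le T)+\max_{|x|<K}P_x\big(|Z^n_{t_n}-x|\ge\alpha\big).
$$
Bound the last term by (4.4), with $K+1$ in place of $K$ and
$$
(a,a',b',b)=(x-\alpha,\ x-\alpha/2,\ x+\alpha/2,\ x+\alpha).
$$
The numerator tends to zero. Each interval in the denominator contains one of the finitely many intervals $(j\alpha/4,(j+1)\alpha/4)\subset[-K-1,K+1]$, $j\in\mathbb Z$, and both $\sigma$ and $m$ charge all of these. So for large $n$ the denominator is bounded away from zero, uniformly in $x$. Letting $n\to\infty$ and then $K\to\infty$ completes the proof. $\square$

*Proof of Lemma 4.2.* For $\mu=\sigma_n$ or $\mu=\sigma$, and $x,y\in[-K,K]$, put
$$
G^\mu(x,y)=\frac{\mu(-K,x\wedge y)\,\mu(x\vee y,K)}{\mu(-K,K)}.
$$

*Green functions.* For $y\in n^{-1}\mathbb Z\cap(-K,K)$, apply Proposition 2.1 with $N=Kn$, $F(-N)=0$ and
$$
J_k=\frac{\sigma_n(y,K)}{\sigma_n(-K,K)}-\mathbf 1_{\{k\ge ny\}}.
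$$
Then $\|J\|_\infty\le1$, and summing the increments gives $F(nx)=n^{1/\rho}G^{\sigma_n}(x,y)$. The function $f$ vanishes outside $(-N,N)$ and solves $c_i\mathcal Lf(i)=-\mathbf 1_{\{i=ny\}}$ inside. Hence $c_{ny}f(i)$ is the expected time that $I$, started from $i$, spends at $ny$ before leaving $(-N,N)$. Writing $G_n(x,y)=n^{-1/\rho}f(nx)$, we obtain
$$
E_x\int_0^{\zeta^n_K}g(Z^n_t)\,dt=\int_{(-K,K)}G_n(x,y)g(y)\,m_n(dy),\qquad|G_n-G^{\sigma_n}|\le\delta_n(K).\tag{4.5}
$$
For Brownian motion started from $S(x)$, the expectation of $L_{T_K}(S(y))$ is $G^\sigma(x,y)$ whenever $x,y\in(-K,K)$ are not atoms of $\sigma$. This is the usual formula for the Green function of an interval.

*Kac's formula.* Set $u_0=0$. Applying (4.5) and the Markov property $p$ times gives
$$
E\int_{0<t_1<\dots<t_p<\zeta_K^n}\prod_{q=1}^pg_q(Z^n_{t_q})\,dt_q=\int_{(-K,K)^p}\prod_{q=1}^pG_n(u_{q-1},u_q)\,g_q(u_q)\,m_n(du_q).\tag{4.6}
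$$
The same identity holds for $Z$:
$$
E\int_{0<t_1<\dots<t_p<\zeta_K}\prod_{q=1}^pg_q(Z_{t_q})\,dt_q=\int_{(-K,K)^p}\prod_{q=1}^pG^\sigma(u_{q-1},u_q)\,g_q(u_q)\,m(du_q).\tag{4.7}
$$
To check this, substitute $t_q=A_{v_q}$. The measure $dL_v(S(u))$ is carried by times at which $B_v=S(u)$, and at such times $S^{-1}(B_v)=u$. So the left-hand side of (4.7) equals
$$
\int_{(-K,K)^p}E\Big[\int_{0<v_1<\dots<v_p<T_K}\prod_{q=1}^pdL_{v_q}(S(u_q))\Big]\prod_{q=1}^pg_q(u_q)\,m(du_q).
$$
By the strong Markov property of $B$, the expectation is $\prod_qG^\sigma(u_{q-1},u_q)$ for almost every $u$.

The right-hand side of (4.6) converges to that of (4.7). Indeed, by (4.5) we may replace $G_n$ by $G^{\sigma_n}$. These kernels are uniformly bounded, and $G^{\sigma_n}(x_n,y_n)\to G^\sigma(x,y)$ whenever $(x_n,y_n)\to(x,y)$ and neither $x$ nor $y$ is an atom of $\sigma$. The atoms form an $m$-null set that does not contain $0$, and $m_n\to m$ weakly on $(-K,K)$. These are the hypotheses of the extended continuous mapping theorem [11, Theorem 4.27], which gives convergence of the integrals.

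*Moments.* Let $k_1,\dots,k_p\ge0$ be integers. In the list $g_1,\dots,g_p$, insert $k_q$ copies of the constant function $1$ just before $g_q$, for each $q$. Apply (4.6) and (4.7) to this longer list, and integrate out the added time variables. The left-hand sides become
$$
\int\prod_{q=1}^p\frac{s_q^{k_q}}{k_q!}\,\nu^n_K(ds)\qquad\text{and}\qquad\int\prod_{q=1}^p\frac{s_q^{k_q}}{k_q!}\,\nu_K(ds).
$$
So every mixed moment of $\nu_K^n$, including the total mass, is finite and converges to that of $\nu_K$.

Let $M=\sigma(-K,K)\,m(-K,K)$. By (4.7), the second integral is at most $\prod_q\|g_q\|_\infty M^{k_q+1}$. Summing the exponential series gives
$$
\int e^{(s_1+\dots+s_p)/(2M)}\,\nu_K(ds)<\infty .
$$
A finite measure with an exponential moment is determined by its moments, and convergence of all moments to those of such a measure implies weak convergence [3, Section 30]. $\square$

*Proof of Lemma 4.3.* By Lemma 4.2 with $p=1$ and $g_1=1$,
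$$
P(\zeta_K\le T)\le\int_T^{T+1}P(\zeta_K\le t)\,dt=\lim_{n\to\infty}\int_T^{T+1}P(\zeta^n_K\le t)\,dt\le\limsup_{n\to\infty}P(\zeta^n_K\le T+1).
$$
Since $\zeta_K$ is non-decreasing in $K$, (4.3) shows that $\zeta_K\uparrow\infty$ almost surely.

It remains to prove continuity on each interval $[0,\zeta_K)$. As $S$ is strictly increasing, $S^{-1}(B)$ is continuous on $[0,T_K]$. The jumps of $H$ correspond to intervals on which $A$ is constant, so it suffices to show that $S^{-1}(B)$ is constant on any such interval.

Brownian local time at a fixed level increases immediately after that level is hit. By Fubini's theorem, the following therefore holds almost surely, for all rational $v<v'$ and $m$-almost every $u$: if $B$ visits $S(u)$ during $(v,v')$, then $L_{v'}(S(u))>L_v(S(u))$.

Suppose that $v<v'<T_K$ are rational and $S^{-1}(B_v)\ne S^{-1}(B_{v'})$. For every $u$ strictly between these two values, $B$ visits $S(u)$ during $(v,v')$. Hence $A_{v'}>A_v$, as required. $\square$
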